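\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\con}[1]{\mathsf{con}({#1})}
\newcommand{\nub}[1]{\mathsf{nub}({#1})}
\newcommand{\bcg}[1]{\mathsf{con}_{\leftrightarrow}({#1})}
\newcommand{\triv}{\{1\}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}

\title[Composition Series without Finite Depth]{A Jordan-H\"older Theorem for the Nub of an Arbitrary Automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
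Willis proved a Jordan-H\"older Theorem for topologically transitive automorphisms of compact, totally disconnected groups, under the hypothesis of finite depth. That hypothesis is removed here. A composition series always exists, its factors are shifts and solenoids, and their types and multiplicities are unique. The same holds for every compact group, apart from an obstruction coming from the shift over the circle.

In the totally disconnected case, the pairs whose factors can all be taken to be shifts are determined. Among metrizable pairs they are exactly those with dense homoclinic subgroup, and this leads to a classification of the metrizable transitive pairs up to topological conjugacy. The multiplicities are also extended to additive invariants of all automorphisms of totally disconnected, locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

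An automorphism $\alpha$ of a totally disconnected, locally compact group has a largest compact stable subgroup on which it is topologically transitive, called its \emph{nub}. Willis \cite{Wi} describes a compact transitive pair $(G,\alpha)$ when it has \emph{finite depth}, that is, when $\bigcap_{n\in\ZZ}\alpha^n(V)=\triv$ for some open subgroup $V$. There is then a finite subnormal series whose factors are shifts $F^{\ZZ}$ over finite simple groups, and the factors are unique up to order. Finite depth is a strong restriction. It fails whenever the entropy is infinite, as it is on the nub of a translation in the automorphism group of a regular tree. It may also fail when the entropy is finite: an example in \cite[Section~5]{Wi} has trivial homoclinic subgroup, and it has no such series. The purpose of this paper is to find the form that the theorem takes for all pairs, and the exact range in which its original form survives.

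The general form is Theorem~\ref{thm:JH}. Series are allowed to be well-ordered, and irreducibility is taken in the weaker sense suggested in a remark in \cite[Section~6.3]{Wi}. The only new totally disconnected factors are the \emph{$p$-solenoids}, which are dual to the torsion-free $\Fp[t,t^{-1}]$-modules of rank one. Every transitive automorphism of a compact, totally disconnected group then has a composition series, and any two have the same factors once the $p$-solenoids are identified with $C_p^{\ZZ}$. Example~\ref{ex:sharp} shows that no finer identification is possible. Neither metrizability nor total disconnectedness is needed for the proof: a transitive automorphism of an arbitrary compact group $G$ has a composition series if and only if the connected centre of $G^\circ$ does not map onto the shift over the circle, and uniqueness always holds.

The range of the original form is found in Theorem~\ref{thm:shifts}. A totally disconnected transitive pair has a composition series consisting of shifts if and only if $\mathrm{Hom}(G,\Fp)$ is a free $\Fp[t,t^{-1}]$-module for every prime $p$. In particular, the closed commutator subgroup of $G$ always has one. For metrizable $G$ the condition is equivalent to density of the homoclinic subgroup, so that the two main topics of \cite{Wi} turn out to coincide. As an application, Theorem~\ref{thm:conj} classifies the metrizable, totally disconnected transitive pairs up to topological conjugacy. In finite depth this reduces to Kitchens' theorem \cite{Ki} that entropy is a complete invariant.

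Section~\ref{sec:noncompact} drops compactness and transitivity as well. Composition series with these factors then need not exist, and less is proved: Theorem~\ref{thm:mult} extends the multiplicities of the factors to invariants that are additive over extensions.

The earlier Jordan-H\"older theorems in this area that are known to me keep a finiteness hypothesis. Gl\"ockner and Willis \cite{GW} treat locally compact contraction groups, and Wibmer \cite{Wib} treats expansive endomorphisms and automorphisms of profinite groups. Gl\"ockner and Raja \cite{GR} construct series for expansive automorphisms of non-compact groups. Breaking an ergodic automorphism of a compact metrizable group into shifts and solenoids is an old technique, used for example to prove the Bernoulli property \cite{MT,Li}, and the existence argument in Section~\ref{sec:JH} is of that kind; see also \cite{Ki2} for a symbolic description of general automorphisms. Uniqueness uses the Zassenhaus argument for well-ordered series, for which \cite{BN} may be compared in the case of profinite groups without an automorphism. The main new tool is Lemma~\ref{lem:comm}, which shows that commutators contribute only free modules. The facts used about free modules are the analogues of classical results of Pontryagin and Baer on abelian groups, see \cite{Fu}.

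\section{Transitive Automorphisms of Compact Groups}
\label{sec:prelim}

This section fixes the terminology and records what is needed from the literature.

\subsection{Pairs and shifts}
A \emph{compact pair} $(G,\alpha)$ is a compact Hausdorff group with an automorphism. Morphisms are continuous homomorphisms that intertwine the automorphisms, and induced automorphisms are again written $\alpha$. A \emph{stable} subgroup is a closed subgroup $H$ with $\alpha(H)=H$. The notation $[G,N]$ always means the closed subgroup generated by the commutators. The \emph{contraction} and \emph{homoclinic} subgroups are
$$
\con{\alpha}=\{x\mid \alpha^n(x)\to1\text{ as }n\to\infty\},\qquad \bcg{\alpha}=\con{\alpha}\cap\con{\alpha^{-1}}.
$$
They are normal when $G$ is compact, but need not be closed.

For a compact space $X$, the \emph{full shift} is $X^{\ZZ}$ with the map $\sigma(x)(n)=x(n+1)$. It is a compact pair when $X$ is a group. A \emph{non-abelian simple compact group} is a non-abelian finite simple group or a connected, centreless, simple compact Lie group. The closed normal subgroups of a product of such groups are its subproducts. The circle group is $\TT$.

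One consequence of compactness will be used often: a continuous map carries the intersection of a chain of closed subsets of $G$ onto the intersection of their images.

\subsection{The nub}
A compact pair is \emph{transitive} if no non-trivial irreducible character of $G$ has a finite $\alpha$-orbit. This is equivalent to ergodicity. For metrizable $G$ it is equivalent to the existence of a dense orbit, and for totally disconnected $G$ to the absence of proper open stable subgroups. A pair is transitive if $\con{\alpha}$ is dense.

\begin{proposition}
\label{prop:known}
\begin{enumerate}
\item Every compact pair has a largest transitive stable subgroup, $\nub{G}$. A surjective morphism maps the nub onto the nub.
\item If $G$ is metrizable or totally disconnected, then $\nub{G}=\overline{\con{\alpha}}$.
\item If $\Lambda$ is a compact Lie group, then the stable subgroups of $\Lambda^{\ZZ}$ satisfy the descending chain condition.
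\end{enumerate}
\end{proposition}

Part (1) is \cite[Theorem~2.6 and Corollary~2.7]{Ja2}. Part (2) is proved in \cite{Ja2} for metrizable groups and in \cite{BW,Ja1,Wi} for totally disconnected ones, and (3) is proved in \cite{KS}.

Call a pair \emph{negligible} if its nub is trivial. By (1), stable subgroups and quotients of negligible pairs are negligible, and an extension of one transitive pair by another is transitive.

\begin{lemma}
\label{lem:basic}
Let $N$ be a normal stable subgroup of a compact pair $(G,\alpha)$.
\begin{enumerate}
\item $\nub{N}$ is normal in $G$, and $N/\nub{N}$ is negligible.
\item If $G$ is transitive, then so is $[G,N]$. If also $N$ is negligible, then $N$ is central.
\item The intersection of a chain of transitive stable subgroups of $G$ is transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
Each Lie quotient $q:G\to\Lambda$ gives a morphism $x\mapsto(q(\alpha^n x))_n$ into $\Lambda^{\ZZ}$, and $G$ is the inverse limit of the images. A stable subgroup is normal, or transitive, if and only if all its images are. By Proposition~\ref{prop:known}(1), it may therefore be supposed that $G\leq\Lambda^{\ZZ}$.

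Then (3) follows from the descending chain condition. The nub of $N$ is the closure of the normal subgroup $N\cap\con{\alpha}$, and $N/\nub{N}$ is negligible by Proposition~\ref{prop:known}(1). If $G$ is transitive, then the commutators $[x,y]$ with $x\in\con{\alpha}$ and $y\in N$ lie in $\con{\alpha}$ and generate a dense subgroup of $[G,N]$. Hence $[G,N]$ is transitive, and so it lies in $\nub{N}$.
\end{proof}

\subsection{Solenoids}
Put $R=\ZZ[t,t^{-1}]$ and $R_p=\Fp[t,t^{-1}]$. The dual $\widehat G$ of an abelian compact pair is an $R$-module, with $t\chi=\chi\circ\alpha$. The pair dual to $R$ is $\TT^{\ZZ}$, and the pair dual to $R_p$ is $C_p^{\ZZ}$. A prime ideal of $R$ is zero, or is generated by an irreducible element $f$, or has finite index. In the second case every proper quotient of $R/(f)$ is finite.

\begin{definition}
Let $f\in R$ be an irreducible element that divides no $t^n-1$ with $n\geq1$. An \emph{$f$-solenoid} is a pair dual to a torsion-free $R/(f)$-module of rank one.
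\end{definition}

The totally disconnected solenoids are the $p$-solenoids, where $p$ is a prime number. A $p$-solenoid is isomorphic to $C_p^{\ZZ}$ exactly when its dual is finitely generated.

\section{A Jordan-H\"older Theorem without Finite Depth}
\label{sec:JH}

Negligible pairs now take over the role that finite groups have in \cite{Wi}.

\subsection{Irreducible pairs}

\begin{definition}
A compact pair is \emph{irreducible} if it is non-trivial and transitive, and every proper normal stable subgroup is negligible.
\end{definition}

The shift over a non-abelian simple compact group is irreducible. So is an $f$-solenoid. Indeed, its dual $M$ has no non-zero periodic elements, while every element of a proper quotient of $M$ generates a finite submodule. The next two lemmas will show that there are no other examples.

\begin{lemma}
\label{lem:quot}
A non-trivial transitive pair maps onto $\TT^{\ZZ}$, onto the solenoid dual to some $R/(f)$, or onto $S^{\ZZ}$ for some non-abelian simple compact group $S$.
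\end{lemma}
\begin{proof}
If $G\ne[G,G]$, then the dual of $G/[G,G]$ has an associated prime $\mathfrak p$, and so contains $R/\mathfrak p$. By transitivity $\mathfrak p$ contains no $t^n-1$, and hence does not have finite index. This gives one of the first two cases.

If $G=[G,G]$, then a non-trivial Lie quotient yields a surjection $q:G\to S$ with $S$ non-abelian simple. The kernels of the maps $q\circ\alpha^n$ are distinct. For otherwise a power of $\alpha$ would induce an automorphism of $S$, and, since $\mathrm{Out}(S)$ is finite, the characters of $S$ would be periodic. Hence $x\mapsto(q(\alpha^nx))_n$ is onto every finite subproduct of $S^{\ZZ}$, and so onto $S^{\ZZ}$.
\end{proof}

\begin{lemma}
\label{lem:central}
Let $(G,\alpha)$ be a compact pair with $G=[G,G]$ and let $Z$ be a central stable subgroup. Suppose that $G/Z=\prod_{i\in I}S_i$ is a product of non-abelian simple compact groups that $\alpha$ permutes without finite orbits. Then $(Z,\alpha)$ is a quotient of $(Y^{\ZZ},\sigma)$ for some compact abelian group $Y$.
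\end{lemma}
\begin{proof}
Let $E_i$ be the preimage of $S_i$ and put $G_i=[E_i,E_i]$. For $i\neq j$, the commutator map $E_i\times E_j\to Z$ is a homomorphism in each variable and factors through $S_i\times S_j$, and so it is trivial. If $q:G\to\Lambda$ is a Lie quotient, then all but finitely many $S_i$ have trivial image in $\Lambda/q(Z)$, and for these $q(G_i)=\triv$. Multiplication therefore defines a morphism $\mu:\prod_iG_i\to G$, which induces the coordinatewise surjection onto $\prod_iS_i$. Its image $D$ satisfies $DZ=G$, whence $G=[G,G]\leq D$. Thus $Z$ is the image of $\mu^{-1}(Z)=\prod_i(G_i\cap Z)$. This product is $Y^{\ZZ}$, where $Y$ is the product over a set of representatives of the orbits in $I$.
\end{proof}

\begin{proposition}
\label{prop:irred}
The irreducible pairs are the solenoids and the shifts $S^{\ZZ}$ over non-abelian simple compact groups.
\end{proposition}
\begin{proof}
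Let $G$ be irreducible and let $K$ be the kernel of a morphism given by Lemma~\ref{lem:quot}. Then $K$ is negligible, and so is central by Lemma~\ref{lem:basic}. The quotient is not $\TT^{\ZZ}$, because the preimage of $C_2^{\ZZ}$ would be proper, normal and not negligible.

Suppose that $G/K=S^{\ZZ}$. Then $G/[G,G]$ is transitive and is a quotient of $K$, so it is trivial. By Lemma~\ref{lem:central}, $K$ is transitive, and hence $K=\triv$.

Suppose that $G/K$ is dual to $R/(f)$. The transitive group $[G,G]$ lies in $K$, so $G$ is abelian. The image of the endomorphism $f(\alpha)$ is also transitive and lies in $K$, so $\widehat G$ is an $R/(f)$-module. Its torsion elements are periodic and hence zero. Finally, $\widehat K=\widehat G/(R/(f))$ is a torsion $R/(f)$-module, since a non-zero torsion-free quotient would be dual to a non-trivial transitive subgroup of $K$. Therefore $\widehat G$ has rank one.
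\end{proof}

The \emph{type} of $S^{\ZZ}$ is the isomorphism class of $S$, and the \emph{type} of an $f$-solenoid is the ideal $(f)$. A non-trivial quotient of an irreducible pair is irreducible and has the same type. It is convenient to say also that a $p$-solenoid has type $C_p$, so that the totally disconnected types are the finite simple groups.

\begin{lemma}
\label{lem:top}
If $G$ is transitive and $G/K$ is irreducible, then $G/\nub{K}$ is irreducible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(1) it may be supposed that $K$ is negligible. Let $N$ be a proper normal stable subgroup. Then $NK\neq G$, because the non-trivial transitive pair $G/N$ is not a quotient of $K$. Hence $NK/K$ is negligible, so that $\nub{N}\leq K$ and $\nub{N}=\triv$.
\end{proof}

\subsection{Composition series}

\begin{definition}
\label{def:series}
A \emph{subnormal series} for a compact pair is a family $(G_\xi)_{\xi\leq\lambda}$ of stable subgroups, indexed by ordinals, such that:
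\begin{enumerate}
\item $G_0=G$ and $G_\lambda=\triv$;
\item $G_{\xi+1}\triangleleft G_\xi$ and the \emph{factor} $G_\xi/G_{\xi+1}$ is transitive, for each $\xi<\lambda$; and
\item $G_\eta=\bigcap_{\xi<\eta}G_\xi$ for each limit ordinal $\eta\leq\lambda$.
\end{enumerate}
It is a \emph{composition series} if all factors are irreducible. Two composition series are \emph{equivalent} if there is a bijection between their factors that preserves types.
\end{definition}

Every term of such a series is transitive, as is required in \cite{Wi}. For the chain induced on $G_\xi/\nub{G_\xi}$ has factors that are both transitive and negligible, and so it is constant.

Write $T(G)$ for the identity component of the centre of $G^\circ$. Then $T(G)$ maps onto $\TT^{\ZZ}$ if and only if its dual is not a torsion $R$-module.

\begin{theorem}
\label{thm:JH}
Let $\alpha$ be a transitive automorphism of a compact group $G$.
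\begin{enumerate}
\item There is a composition series if and only if $T(G)$ does not map onto $\TT^{\ZZ}$. In particular, there is one whenever $G$ is totally disconnected.
\item In that case, every subnormal series can be refined to a composition series.
\item Any two composition series are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $(G_\xi)$ is a composition series. The factors of the chain $(T(G)\cap G_\xi)$ are abelian normal stable subgroups of irreducible pairs. By Proposition~\ref{prop:irred}, each is trivial or has its dual killed by some $f$. The dual of $T(G)$ is thus the union of a continuous well-ordered chain with torsion quotients, and is a torsion module.

Suppose next that the dual of $T(G)$ is torsion. Let $H$ be any subgroup reached from $G$ by a chain satisfying (2) and (3) of Definition~\ref{def:series}. It is claimed that $H$ does not map onto $\TT^{\ZZ}$. In a Lie quotient $\Lambda$ of $G$ the chain has finitely many distinct images, so that the image of $H$ is subnormal. Its Lie algebra is a subideal of a reductive Lie algebra and hence is a direct summand. The image of $T(H)$ is therefore central in $\Lambda^\circ$. Since $\Lambda$ is arbitrary, $T(H)\leq T(G)$, and the dual of $T(H)$ is torsion. A surjection $H\to\TT^{\ZZ}$ would restrict to a surjection on $H^\circ=T(H)[H^\circ,H^\circ]$ and so on $T(H)$. This proves the claim.

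Now let $G_\xi>G_{\xi+1}$ be consecutive terms of a subnormal series, and insert terms between them by recursion, starting at $G_\xi$. Suppose that $H$ has been reached and that $H/G_{\xi+1}$ is transitive and non-trivial. By the claim and Lemma~\ref{lem:quot}, $H/G_{\xi+1}$ has an irreducible quotient. Let the next term be the preimage of the nub of the kernel. The new factor is irreducible by Lemma~\ref{lem:top}. At limit ordinals take intersections, which are transitive modulo $G_{\xi+1}$ by Lemma~\ref{lem:basic}(3). The terms decrease strictly and so reach $G_{\xi+1}$. This proves (2) and, applied to the series $G\geq\triv$, completes the proof of (1).

For (3), let $(G_\xi)$ and $(H_\eta)$ be composition series and put
$$
Z_{\xi\eta}=\frac{G_\xi\cap H_\eta}{(G_{\xi+1}\cap H_\eta)(G_\xi\cap H_{\eta+1})}.
$$
Fix $\xi$, and let $Q_\eta$ be the image of $G_\xi\cap H_\eta$ in $Q=G_\xi/G_{\xi+1}$. These subgroups decrease from $Q$ to $\triv$, and at limit ordinals they are the intersections of their predecessors, by compactness. By the Zassenhaus Lemma, $Q_{\eta+1}\triangleleft Q_\eta$ and $Q_\eta/Q_{\eta+1}\cong Z_{\xi\eta}$ as pairs.

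The first index at which the subgroup is proper is thus a successor, $\eta+1$. For this $\eta$, the pair $Z_{\xi\eta}$ is a non-trivial quotient of $Q$, and so is irreducible with the same type as $Q$. Every other $Z_{\xi\eta'}$ is trivial or is a subquotient of the negligible group $Q_{\eta+1}$. Hence each row of the array $(Z_{\xi\eta})$ has exactly one entry that is not negligible. By symmetry the same holds for each column, and these entries define the required bijection.
\end{proof}

\begin{corollary}
\label{cor:nub}
The nub of every automorphism of a totally disconnected, locally compact group has a composition series, and any two of its subnormal series have equivalent refinements. \qed
\end{corollary}

\begin{remark}
{\it (a)\/} Finite depth passes to subquotients and bounds the length of a series, see \cite[Section~6.1]{Wi}. A $p$-solenoid of finite depth has finitely generated dual and so is a shift. Corollary~\ref{cor:nub} therefore contains the Schreier Refinement and Jordan-H\"older Theorems of \cite{Wi}.\\
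{\it (b)\/} The proof of (3) is unchanged if negligible factors are also admitted and are left out of the bijection, because their rows and columns contain only negligible entries. In this form the theorem applies to pairs that are not transitive, with $G/\nub{G}$ as the first factor.\\
{\it (c)\/} The exception in (1) cannot be removed by admitting $\TT^{\ZZ}$ as a factor. The endomorphism $f(\sigma)$ of $\TT^{\ZZ}$ is surjective and its kernel is an $f$-solenoid, so that uniqueness would fail for every $f$.
\end{remark}

\begin{example}
\label{ex:sharp}
Let $M$ be dual to any $p$-solenoid, and write $M=P/P'$ with $P$ a free $R_p$-module of countably infinite rank. Then $P'$ is free, because $R_p$ is a principal ideal domain. A basis of $P$ gives a composition series for the dual of $P$ in which all factors are $C_p^{\ZZ}$. A basis of $P'$ gives another in which the last factor is the given solenoid. Hence every equivalence relation on irreducible pairs for which Theorem~\ref{thm:JH}(3) holds must identify all $p$-solenoids. Non-abelian factors of the same type are isomorphic, and so the theorem is optimal for totally disconnected groups.

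Uniqueness up to isomorphism fails already in length two. If $g$ and $h$ are non-associate irreducible elements of $R_p$, then partial fractions give an exact sequence
$$
0\to R_p\to R_p[1/g]\oplus R_p[1/h]\to R_p[1/gh]\to0,
$$
and no two of the four modules of rank one that appear are isomorphic.
\end{example}

\section{Pairs Whose Factors Are Shifts}
\label{sec:shifts}

All groups in this section are compact and totally disconnected. A \emph{shift series} is a composition series in which every factor is isomorphic to $F^{\ZZ}$ for a finite simple group $F$. By Theorem~\ref{thm:JH}, any two shift series have isomorphic factors up to a bijection. The conclusion of Willis' theorem thus holds, with well-ordered in place of finite series, exactly when a shift series exists.

Let $M_p(G)$ be the $R_p$-module of continuous homomorphisms $G\to\Fp$, with $t\chi=\chi\circ\alpha$. Two standard facts will be used. A submodule of a free $R_p$-module is free. So is the union of a continuous well-ordered chain of modules that starts at zero and has free quotients.

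\subsection{Commutators and free modules}

\begin{lemma}
\label{lem:tensor}
Let $M$ and $M'$ be torsion-free $R_p$-modules. Then $M\otimes_{\Fp}M'$, with the diagonal action of $t$, is a free $R_p$-module.
\end{lemma}
\begin{proof}
Each module embeds in a direct sum of copies of the field of fractions of $R_p$. It thus suffices to show that $\Fp(x)\otimes_{\Fp}\Fp(y)$ is free over $\Fp[u^{\pm1}]$, where $u=xy$. Put $P=\Fp[x^{\pm1},y^{\pm1}]$, and let $q_1,q_2,\dots$ list the non-zero polynomials in $x$ alone or in $y$ alone. The tensor product is the union of the chain
$$
P\subseteq q_1^{-1}P\subseteq(q_1q_2)^{-1}P\subseteq\cdots,
$$
whose quotients are isomorphic to $P/q_iP$. Now $P=\Fp[x^{\pm1}]\otimes\Fp[u^{\pm1}]$ is free. If $q_i$ is a polynomial in $x$, then $P/q_iP=(\Fp[x^{\pm1}]/(q_i))\otimes\Fp[u^{\pm1}]$ is free too, and the same holds with $y$ in place of $x$.
\end{proof}

\begin{lemma}
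\label{lem:comm}
Let $G$ be transitive and let $N$ be a transitive normal stable subgroup. Then $M_p([G,N])$ is free for every $p$.
\end{lemma}
\begin{proof}
Let $C_0(G)$ be the $R_p$-module of continuous functions $G\to\Fp$ that vanish at the identity. A torsion element has a finite $\alpha$-orbit and so is constant on the cosets of an open stable subgroup. Hence $C_0(G)$ is torsion-free, and so is $C_0(N)$. The continuous functions $G\times N\to\Fp$ that vanish on $G\times\triv$ and on $\triv\times N$ form the module $C_0(G)\otimes C_0(N)$, which is free by Lemma~\ref{lem:tensor}. Sending $\chi$ to the function $(x,y)\mapsto\chi([x,y])$ embeds $M_p([G,N])$ in this module.
\end{proof}

\begin{proposition}
\label{prop:free}
If $G$ is transitive and $M_p(G)$ is free for every $p$, then $G$ has a shift series.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the class of pairs satisfying the hypothesis, and consider $H\in\mathcal F$.

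Let $D$ be the dual of $H/[H,H]$. It is the direct sum of its $p$-primary parts, and multiplication by $p^i$ embeds $D[p^{i+1}]/D[p^i]$ in $D[p]=M_p(H)$. These quotients are therefore free. Hence $D$ is the union of a continuous well-ordered chain of submodules in which each quotient is some $R_p$, and the annihilators form a shift series for $H/[H,H]$.

By Lemmas~\ref{lem:basic}(2) and~\ref{lem:comm}, $[H,H]$ belongs to $\mathcal F$, so that this argument applies to every term of the derived series. Let $P$ be the intersection of those terms. Then $H/P$ has a shift series, and $P$ is transitive by Lemma~\ref{lem:basic}(3). Also $P=[P,P]$, because the image of $P$ in a finite quotient of $H$ is the last term of the derived series of that quotient.

Let $N$ be the intersection of the maximal open normal subgroups of $P$, with $N=\triv$ if $P$ is trivial. Then $P/N$ is a product of non-abelian finite simple groups. By transitivity $\alpha$ permutes them without finite orbits. Thus $P/N$ is a product of shifts, and $H/N$ has a shift series.

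The group $N$ is again in $\mathcal F$. To see this, apply Lemma~\ref{lem:central} to $P/[P,N]$. It shows that $Z=N/[P,N]$ is a quotient of some $Y^{\ZZ}$. Hence $Z$ is transitive, and $M_p(Z)$ is free because it embeds in $M_p(Y^{\ZZ})=\mathrm{Hom}(Y,\Fp)\otimes R_p$. Since $[P,N]$ is transitive by Lemma~\ref{lem:basic}(2), so is $N$. Then $M_p([P,N])$ is free by Lemma~\ref{lem:comm}, and the exact sequence
$$
0\to M_p(Z)\to M_p(N)\to M_p([P,N])
$$
shows that $M_p(N)$ is free.

Starting at $G$ and repeatedly passing from $H$ to $N$ yields characteristic subgroups $G=N_0\geq N_1\geq\cdots$ such that each $N_k/N_{k+1}$ has a shift series. If $H$ has non-trivial image in a finite group, then the image of $N$ is strictly smaller. For either the image of $H$ is not perfect and $N\leq[H,H]$ applies, or it is perfect and equals the image of $P$, in which case $N$ maps into a maximal normal subgroup. Hence $\bigcap_kN_k=\triv$, and the series may be joined to give one for $G$.
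\end{proof}

\subsection{The criterion}
The next lemma is a well-ordered form of the splitting of shift extensions found in \cite{Li,Ki}.

\begin{lemma}
\label{lem:split}
Let $H$ be a stable subgroup of $G$ that has a shift series with factors $F_\xi^{\ZZ}$, and put $X=\prod_\xi F_\xi$. Then there is an equivariant homeomorphism $G\to G/H\times X^{\ZZ}$ whose first coordinate is the quotient map.
\end{lemma}
\begin{proof}
Let $(H_\xi)$ be the series. The group $F_\xi^{\ZZ}=H_\xi/H_{\xi+1}$ acts freely on the right of $G/H_{\xi+1}$, and its orbits are the fibres of $G/H_{\xi+1}\to G/H_\xi$. This map has a continuous section \cite[I.1.2]{Se}. There is thus a continuous $\varphi:G/H_{\xi+1}\to F_\xi^{\ZZ}$ with $\varphi(yk)=\varphi(y)k$ for all $k\in F_\xi^{\ZZ}$. Define
$$
\psi(y)(n)=\varphi(\alpha^ny)(0).
$$
Then $\psi$ is continuous, $\psi(yk)=\psi(y)k$ and $\psi\circ\alpha=\sigma\circ\psi$. Hence $\psi$ identifies $G/H_{\xi+1}$ equivariantly with $G/H_\xi\times F_\xi^{\ZZ}$ over $G/H_\xi$. At a limit ordinal $\eta$ we have $G/H_\eta=\varprojlim_{\xi<\eta}G/H_\xi$, and the lemma follows by transfinite induction.
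\end{proof}

\begin{theorem}
\label{thm:shifts}
Let $\alpha$ be a transitive automorphism of a compact, totally disconnected group $G$. The following are equivalent:
\begin{enumerate}
\item $(G,\alpha)$ has a shift series;
\item $(G,\alpha)$ is topologically conjugate to a full shift; and
\item $M_p(G)$ is a free $R_p$-module for every prime $p$.
\end{enumerate}
They imply, and when $G$ is metrizable are equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\bcg{\alpha}$ is dense in $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:free} shows that (3) implies (1), and Lemma~\ref{lem:split} that (1) implies (2).

Suppose that $G$ is conjugate to $X^{\ZZ}$, and extend the constant function $1$ to a basis of $C(X,\Fp)$. The functions $x\mapsto\prod_nb_n(x(n))$, where the $b_n$ are basis elements and almost all equal $1$, form a basis of $C(X^{\ZZ},\Fp)$. The shift permutes the non-constant ones freely. Hence $C(G,\Fp)$ modulo the constants is a free $R_p$-module. It contains a copy of $M_p(G)$, and (3) follows. Also, the points that differ from a given point of $X^{\ZZ}$ in finitely many coordinates are dense. Taking the point that corresponds to the identity gives (4).

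Finally, assume (4) and that $G$ is metrizable. Each $h\in\bcg{\alpha}$ defines an $R_p$-linear map
$$
M_p(G)\to R_p,\qquad \chi\mapsto\sum_{n\in\ZZ}\chi(\alpha^nh)\,t^{-n},
$$
the sum being finite. By density these maps separate points. Hence $M_p(G)$ is torsion-free, and each submodule of finite rank embeds in some $R_p^k$ and is finitely generated. Enumerate the countable module $M_p(G)$ as $\chi_1,\chi_2,\dots$, and let $L_k$ consist of the elements having a non-zero $R_p$-multiple in the span of $\chi_1,\dots,\chi_k$, together with zero. Then $L_k$ has finite rank, so that $L_{k+1}/L_k$ is finitely generated and torsion-free, and hence free. Therefore $M_p(G)=\bigcup_kL_k$ is free.
\end{proof}

\begin{corollary}
\label{cor:derived}
If $G$ is transitive, then $[G,G]$ has a shift series. Hence $G$ has a composition series in which only factors of $G/[G,G]$ can fail to be shifts.
\end{corollary}
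\begin{proof}
Combine Lemmas~\ref{lem:basic}(2) and~\ref{lem:comm} with Theorems~\ref{thm:shifts} and~\ref{thm:JH}.
\end{proof}

\begin{example}
Metrizability is needed for (4) to imply the other conditions. Let $G$ be dual to the product $R_p^{\NN}$. The coordinate projections separate points, so that the dual embeddings $C_p^{\ZZ}\to G$ generate a dense subgroup and (4) holds. The sequences that tend to zero $(t-1)$-adically form an uncountable submodule $L$ with $L/(t-1)L$ countable. Hence $L$ is not free, and neither is $M_p(G)=R_p^{\NN}$.
\end{example}

\subsection{Topological conjugacy}
The part of a pair that is made of shifts retains only its entropy under topological conjugacy. The remaining part is rigid, in the way that toral automorphisms are \cite{AP}. Homoclinic points are related to such rigidity for connected groups in \cite{BhW}.

\begin{lemma}
\label{lem:rigid}
Let $(G,\alpha)$ be transitive and let $(A,\beta)$ be an abelian compact pair with trivial homoclinic subgroup. Then every continuous equivariant map $\varphi:G\to A$ with $\varphi(1)=0$ is a homomorphism.
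\end{lemma}
\begin{proof}
Put $d(x,y)=\varphi(xy)-\varphi(x)-\varphi(y)$. This function is uniformly continuous and equivariant, and it vanishes if $x=1$ or $y=1$. Hence $d(x,y)$ is homoclinic, and so zero, whenever $x\in\con{\alpha}$ and $y\in\con{\alpha^{-1}}$. Both of these subgroups are dense.
\end{proof}

For a transitive pair put $\Delta(G)=\overline{\bcg{\alpha}}$. As observed in \cite[Section~5]{Wi}, the quotient $G/\Delta(G)$ is abelian, because commutators between the dense normal subgroups $\con{\alpha}$ and $\con{\alpha^{-1}}$ are homoclinic.

\begin{theorem}
\label{thm:conj}
Let $(G,\alpha)$ and $(G',\alpha')$ be metrizable, totally disconnected, transitive compact pairs.
\begin{enumerate}
\item $\Delta(G)$ has a shift series, and $G/\Delta(G)$ has trivial homoclinic subgroup. The pair $G$ is topologically conjugate to $G/\Delta(G)\times X^{\ZZ}$, where $X$ is a finite set or a Cantor set.
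\item $G$ and $G'$ are topologically conjugate if and only if $\Delta(G)$ and $\Delta(G')$ have equal entropy and $G/\Delta(G)\cong G'/\Delta(G')$ as pairs.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The pair $\Delta(G)$ has dense homoclinic subgroup. It is therefore transitive and has a shift series, by Theorem~\ref{thm:shifts}. Lemma~\ref{lem:split} gives a conjugacy $\theta:G\to G/\Delta(G)\times X^{\ZZ}$. The space $X$ is a metrizable product of finite sets, and so is finite or a Cantor set. Write $\theta(1)=(1,x)$, where $x$ is fixed by $\sigma$. If $a\in G/\Delta(G)$ is homoclinic, then so is $\theta^{-1}(a,x)$. This element then lies in $\Delta(G)$, and $a=1$.

(2) The pair $\Delta(G)$ is conjugate to $X^{\ZZ}$, whose entropy is $\log|X|$ when $X$ is finite and is infinite otherwise. This entropy determines $X$, and the conditions are sufficient by (1).

Conversely, let $\theta:G\to G'$ be a conjugacy. Translating by a fixed point, it may be supposed that $\theta(1)=1$. Then $\theta$ maps $\Delta(G)$ onto $\Delta(G')$, so that their entropies agree. By (1) and Lemma~\ref{lem:rigid}, the composite $G\to G'\to G'/\Delta(G')$ is a surjective morphism, and its kernel is $\Delta(G)$.
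\end{proof}

\begin{example}
Let $G$ be a $p$-solenoid that is not a shift. Then $\Delta(G)$ is proper, by Theorem~\ref{thm:shifts}, and so is trivial by irreducibility. Hence $p$-solenoids are topologically conjugate only if they are isomorphic. Counting periodic points does not detect this. The module $M$ generated by all $1/g$, with $g$ irreducible in $R_p$, is not finitely generated but is cyclic after localization at any prime. Thus $|M/(t^n-1)M|=p^n$, and the dual of $M$ has the same number of points of each period as $C_p^{\ZZ}$.
\end{example}

\section{Groups That Are Not Compact}
\label{sec:noncompact}

Let $\alpha$ now be any automorphism of a totally disconnected, locally compact group $G$. No series with the above factors can be expected, since $G$ may be a simple group such as $PSL_2(\mathbb Q_p)$. The multiplicities of the factors may nevertheless be defined. The tool is the following result, which is \cite[Theorem~3.8]{BW} for metrizable groups and \cite[Theorem~1]{Ja1} in general: if $H$ is a stable subgroup, then
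\begin{equation}
\label{eq:lift}
\{x\in G\mid \alpha^n(x)H\to H\text{ in }G/H\}=\con{\alpha}H.
\end{equation}

\begin{definition}
A \emph{step} for $(G,\alpha)$ is a compact subgroup $B$ such that $\alpha(B)$ is an open normal subgroup of $B$ and $\con{\alpha}\subseteq\bigcup_{n\geq0}\alpha^{-n}(B)$. Put $B_0=\bigcap_{n\geq0}\alpha^n(B)$. For a finite simple group $F$, let $c_F(B)$ be the multiplicity of $F$ as a composition factor of the finite group $B/\alpha(B)$, and put
$$
m_F(G,\alpha)=\sup\{c_F(B)\mid B\text{ is a step}\}\in\NN\cup\{\infty\}.
$$
\end{definition}

Every compact open subgroup $V$ contains a step. For choose an open $W\triangleleft V$ with $W\leq\alpha(V)$ and put $B=\bigcap_{n\geq0}\alpha^{-n}(W)$. Then $\alpha(B)=\alpha(W)\cap B$ is open and normal in $B$ because $B\leq\alpha(V)$, and the forward orbit of each element of $\con{\alpha}$ eventually lies in $B$. The intersection of two steps is a step, and a step meets each stable subgroup in a step for that subgroup.

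\begin{lemma}
\label{lem:steps}
If $C\leq B$ are steps, then $c_F(C)=c_F(B)+c_F(C\cap B_0)$.
\end{lemma}
\begin{proof}
By (\ref{eq:lift}), $B\subseteq\con{\alpha}B_0\subseteq\bigcup_n\alpha^{-n}(CB_0)$. Since each $\alpha^n(B)$ is open in $B$, Baire's theorem shows that the double coset $CB_0$ has interior in $B$, and so is open in $B$. It contains $B_0$ and therefore contains some $\alpha^k(B)$.

The steps $C_j=C\cap\alpha^j(B)$ satisfy $C_j\triangleright C_{j+1}\triangleright\alpha(C_j)\triangleright\alpha(C_{j+1})$, where the first and last quotients are isomorphic. Hence $c_F(C_j)=c_F(C_{j+1})$. Replacing $C$ by $C_k$ and $B$ by $\alpha^k(B)$ thus changes none of the three numbers, and it may be supposed that $B=CB_0$. Then $C/\alpha(C)\to B/\alpha(B)$ is surjective. Since $C\cap\alpha(B)=\alpha(C)(C\cap B_0)$, its kernel is isomorphic to $(C\cap B_0)/\alpha(C\cap B_0)$.
\end{proof}

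It follows that $m_F(G,\alpha)=c_F(B)$ if $B$ is a step with $B_0=\triv$, because then $c_F(B')\leq c_F(B\cap B')=c_F(B)$ for every step $B'$. In particular, all multiplicities vanish if $\con{\alpha}=\triv$. For $F^{\ZZ}$, the sequences supported in $(-\infty,0]$ form such a step, so that $m_F=1$ and the other multiplicities vanish. The same holds for the contraction group $F^{\ZZ<}$ of sequences with support bounded above, topologized so that this step is open.

\begin{theorem}
\label{thm:mult}
Let $\alpha$ be an automorphism of a totally disconnected, locally compact group $G$, and let $F$ be a finite simple group.
\begin{enumerate}
\item For every normal stable subgroup $N$,
$$
m_F(G,\alpha)=m_F(N,\alpha)+m_F(G/N,\alpha).
$$
\item If $G$ is compact and transitive, then $m_F(G,\alpha)$ is the number of composition factors of type $F$, read as $\infty$ when that number is infinite.
\end{enumerate}
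\end{theorem}
\begin{proof}
(1) Let $q:G\to G/N$ be the quotient map. If $B$ is a step, then so is $q(B)$, by (\ref{eq:lift}). The surjection $B/\alpha(B)\to q(B)/\alpha(q(B))$ has kernel isomorphic to $(B\cap N)/\alpha(B\cap N)$, whence
\begin{equation}
\label{eq:add}
c_F(B)=c_F(B\cap N)+c_F(q(B)).
\end{equation}
This gives one inequality.

For the other, let $D$ be a step for $N$ and $E$ a step for $G/N$. Choose a step $B$ for $G$ so small that $B\cap D\leq\alpha(D)$. Replacing it by the step $B\cap q^{-1}(E)$, suppose also that $q(B)\leq E$. Then $c_F(q(B))\geq c_F(E)$ by Lemma~\ref{lem:steps}. Put $B'=B\cap N$. The group $D\cap B'_0$ lies in $\alpha(D)\cap B'_0$ and so is stable. Two applications of Lemma~\ref{lem:steps} now give $c_F(B')=c_F(B'\cap D)\geq c_F(D)$. By (\ref{eq:add}), $c_F(B)\geq c_F(D)+c_F(E)$.

(2) A $p$-solenoid maps onto $C_p^{\ZZ}$ with negligible kernel. Hence, by (1), an irreducible pair of type $F$ has $m_F=1$ and all other multiplicities zero.

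Let $(G_\xi)$ be a composition series and $B$ a step, and let $\bar B_\xi$ be the image of $B\cap G_\xi$ in $Q_\xi=G_\xi/G_{\xi+1}$. The images of the groups $B\cap G_\xi$ in the finite group $B/\alpha(B)$ form a subnormal chain that ends at $\triv$ and, by compactness, drops only at successor ordinals. As in (\ref{eq:add}), it follows that $c_F(B)=\sum_\xi c_F(\bar B_\xi)$. This sum is at most the number of factors of type $F$.

Given finitely many such factors, choose $B$ so small that $\bar B_\xi\neq Q_\xi$ for each of them. A stable step contains the contraction group, which is dense in $Q_\xi$, and so these $\bar B_\xi$ are not stable. Hence $\bar B_\xi/\alpha(\bar B_\xi)$ is non-trivial, and it must be $F$. Each of the given factors thus contributes $1$ to $c_F(B)$.
\end{proof}

\begin{remark}
Part (1) is an analogue, for each simple group separately, of the addition theorem for entropy \cite{GV}. It places the compact theorem and the uniqueness of the factors of a torsion contraction group \cite{GW} in one statement. If a finite subnormal chain of stable subgroups has factors that are irreducible compact pairs, groups $S^{\ZZ<}$ with $S$ finite simple, or pairs with trivial contraction group, then the number of factors that have type $F$ or equal $F^{\ZZ<}$ is $m_F(G,\alpha)$, and so does not depend on the chain.

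The two kinds of factor cannot be counted separately. Let $\alpha$ be multiplication by $t$ on $\Fp(\!(t)\!)\times\Fp(\!(t^{-1})\!)$. The first direct factor is $C_p^{\ZZ<}$ and the second has trivial contraction group, while the diagonal copy of $R_p$ is discrete and has quotient $C_p^{\ZZ}$.
\end{remark}

\end{document}
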